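\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\op}{op}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the regularizing bounds\\ for Gaussian perturbations of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed Hermitian matrix $A$ is unlikely to remain close to singular once a GOE or GUE matrix $V$ is added to it. Aizenman, Peled, Schenker, Shamis and Sodin quantified this, uniformly in $A$, by tail bounds on $(A+V)^{-1}$ and by estimates of Wegner and Minami type. We give a short and elementary proof of all these bounds, with explicit constants, for both symmetry classes at once. A rotation argument of Kane, applied to the determinant, reduces them to the fact that a polynomial of degree four has at most four roots.
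\end{abstract}

\section{Introduction}

Random perturbations tend to keep the eigenvalues of a matrix away from any prescribed point. The classical instance is due to Wegner \cite{W}: if $A$ is an $N\times N$ Hermitian matrix, and $V^{\text{diag}}$ is diagonal with independent entries of density $\rho$, then on average $A+V^{\text{diag}}$ has at most $\|\rho\|_\infty N|I|$ eigenvalues in an interval $I$. For a perturbation drawn from the Gaussian Orthogonal or Unitary Ensemble, the diagonal entries are of size $N^{-1/2}$, and this gives only a bound of order $N^{3/2}|I|$. The correct order, $N|I|$, was established by Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS}, together with several related estimates. Our purpose is to give a simpler proof of their results.

Let $\K=\R$ in the GOE case and $\K=\C$ in the GUE case. A standard Gaussian variable in $\C$ has independent real and imaginary parts, each of mean $0$ and variance $1/2$. We consider
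\begin{equation}\label{eq:model}
H=A+V,\qquad V=\frac{X+X^*}{\sqrt{2N}},
\end{equation}
where $A=A^*$ is an arbitrary deterministic $N\times N$ matrix over $\K$, and the entries of $X$ are independent standard Gaussian variables in $\K$. The symbols $\|\cdot\|$, $\|\cdot\|_{\F}$ and $\|\cdot\|_{\op}$ stand for the Euclidean, Frobenius and operator norms, and $\cN(I)=\cN(I;H)$ counts the eigenvalues of $H$ in $I$. The following are Theorems 1 and 2 of \cite{APSSS}, with numerical values in place of the unspecified absolute constants.

\begin{thm}\label{thm:main}
In both cases, and for all $N$ and $A$, the matrix \eqref{eq:model} obeys the following bounds.
\begin{enumerate}
\item (Fixed vector) For every non-zero $\vp\in\K^N$ and every $t>0$,
\begin{equation}\label{eq:vec}
\PP\left\{\|H^{-1}\vp\|\ge t\sqrt N\,\|\vp\|\right\}\le\frac{32}{t}.
\end{equation}
\item (Frobenius and operator norms) For every $t>0$,
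\begin{equation}\label{eq:frob}
\PP\left\{\|H^{-1}\|_{\op}\ge tN\right\}\le\PP\left\{\|H^{-1}\|_{\F}\ge tN\right\}\le\frac{84}{t}.
\end{equation}
\item (Mean density of states) For every interval $I\subset\R$,
\begin{equation}\label{eq:dos}
\E\,\cN(I)\le 21\,N|I|.
\end{equation}
\end{enumerate}
\end{thm}

The idea behind \eqref{eq:vec} is to rotate one column of $X$ towards an independent copy of itself. This leaves the law of $H$ unchanged and makes $\det H$ a trigonometric polynomial of degree at most two in the angle, whatever $N$ is. The logarithmic derivative of this polynomial measures $\|H^{-1}\vp\|$, and it can be large only near one of at most four roots. Integrating \eqref{eq:vec} over the energy then leads to \eqref{eq:dos}, and \eqref{eq:frob} follows by Markov's inequality.

The second theorem is a counterpart of Minami's estimate \cite{M} for diagonal disorder.

\begin{thm}\label{thm:minami}
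Let $H$ be as in \eqref{eq:model} and let $1\le k\le N$. For all intervals $I_1,\dots,I_k\subset\R$,
\begin{equation}\label{eq:minami}
\E\left[\cN(I_1)\,(\cN(I_2)-1)_+\cdots(\cN(I_k)-k+1)_+\right]\le\prod_{j=1}^k\big(21\,N|I_j|\big).
\end{equation}
In particular, for every interval $I\subset\R$,
\begin{equation}\label{eq:minami2}
\PP\{\cN(I)\ge k\}\le\frac{(21\,N|I|)^k}{k!}.
\end{equation}
\end{thm}

\paragraph{Applications}
Since the bounds do not depend on $A$, they can be used after conditioning on all the other randomness in a model. In this way they yield localization and eigenvalue counting estimates for the Wegner orbital model and for Gaussian band matrices \cite{PSSS}. That work also uses a conditional form of \eqref{eq:vec}, which is proved below as \eqref{eq:cond}. More recently, \eqref{eq:dos} has been applied to the complexity of spin glasses \cite{KM}.

\paragraph{Relation with previous results}
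The only earlier proof of the full theorems known to us is the original one \cite{APSSS}. There a Schur complement formula, followed in the GUE case by a passage to real coordinates, reduces \eqref{eq:vec} to a tail bound for a ratio involving two dependent Gaussian quadratic forms. That bound is the bulk of the work. It is obtained from the joint characteristic function of the two forms, by a case distinction on their coefficients, a shift of contour and two applications of H\"older's inequality. A separate small ball estimate on the sphere then leads to the remaining statements. None of these steps is needed here.

The GUE case of \eqref{eq:dos} was also proved by Pchelin \cite{Pch}, by methods specific to the unitary class. For non-Gaussian perturbations, weaker invertibility estimates are found in the work of Vershynin \cite{V}, Farrell and Vershynin \cite{FV} and Bourgain \cite{B}.

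Our main tool comes from the theory of polynomial threshold functions. Kane's principle of strong anticoncentration \cite{K1} says that a polynomial in Gaussian variables is rarely much smaller than its derivative. The rotation in Section~\ref{sec:vec} and the factorization in Section~\ref{sec:trig} are his proof of this principle \cite[Lemma~9]{K2}, which we write out in full for degree two. Other ideas are borrowed as well. Random test vectors were used by Sankar, Spielman and Teng \cite{SST} and in \cite{APSSS}. The induction in Section~\ref{sec:minami} is that of \cite{APSSS}, which adapts an argument of Combes, Germinet and Klein \cite{CGK}. The possibility of deducing \eqref{eq:frob} from \eqref{eq:dos} is mentioned in \cite{APSSS} in connection with \cite{Pch}.

What we add are two observations. The first is that Kane's argument applies directly to $\det H$, viewed as a function of one column of $X$. The second is Lemma~\ref{l:weighted}, a weighted count of eigenvalues which gives both \eqref{eq:dos} and \eqref{eq:minami} upon taking an expectation.

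\section{Fixed vector bound}\label{sec:vec}

The law of $H$ has a density on the space of Hermitian matrices over $\K$, and the zero set of a non-zero polynomial has measure zero. Hence the spectrum of $H$ is almost surely simple, and any given real number is almost surely not an eigenvalue. We use these facts freely.

For $\vp\ne0$, let $H_\vp$ be the compression of $H$ to the orthogonal complement of $\vp$. We shall prove that, almost surely,
\begin{equation}\label{eq:cond}
\PP\left\{\|H^{-1}\vp\|\ge t\sqrt N\,\|\vp\|\ \Big|\ H_\vp\right\}\le\frac{32}{t},\qquad t>0,
\end{equation}
which gives \eqref{eq:vec} on averaging. We need one elementary lemma, proved in Section~\ref{sec:trig}.

\begin{lemma}\label{l:trig}
Let $p\not\equiv0$ be a real trigonometric polynomial of degree at most two, and let $\theta$ be uniformly distributed on $[0,2\pi]$. Then
\[
\PP\left\{\left|\frac{p'(\theta)}{p(\theta)}\right|\ge s\right\}\le\frac8s,\qquad s>0.
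\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:cond}]
The law of $X$ is invariant under orthogonal (respectively, unitary) conjugation and $A$ is arbitrary, so we may take $\vp=e_1$. Condition on all the columns of $X$ but the first; they determine $H_\vp$. If $x$ denotes the first column, then
\[
H=H(x)=B+\frac{xe_1^*+e_1x^*}{\sqrt{2N}}
\]
with a Hermitian matrix $B$ which is now fixed. For almost every value of the conditioned columns, $H(x)$ is invertible for almost every $x$.

Let $y$ be an independent copy of $x$, and set
\[
x_\theta=x\cos\theta+y\sin\theta,\qquad y_\theta=-x\sin\theta+y\cos\theta,\qquad p(\theta)=\det H(x_\theta).
\]
Only the first row and the first column of $H(x_\theta)$ depend on $\theta$, and each term in the expansion of the determinant contains at most two of their entries. Thus $p$ is a trigonometric polynomial of degree at most two. It is real because $H(x_\theta)$ is Hermitian, and $p(0)\ne0$ almost surely. Since $\frac{d}{d\theta}x_\theta=y_\theta$, Jacobi's formula for the derivative of a determinant gives
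\[
\frac{p'(\theta)}{p(\theta)}=\Tr\left[H(x_\theta)^{-1}\,\frac{y_\theta e_1^*+e_1y_\theta^*}{\sqrt{2N}}\right]=Z(x_\theta,y_\theta),
\]
where
\[
Z(x,y):=\sqrt{2/N}\ \operatorname{Re}\big(y^*H(x)^{-1}e_1\big).
\]
For each $\theta$, the pair $(x_\theta,y_\theta)$ has the same law as $(x,y)$. We may therefore take $\theta$ uniform and independent of $(x,y)$, and apply Lemma~\ref{l:trig} with $x,y$ fixed, to get
\begin{equation}\label{eq:Z}
\PP\{|Z(x,y)|\ge s\}=\PP\{|Z(x_\theta,y_\theta)|\ge s\}\le\frac8s.
\end{equation}

Given $x$, the variable $Z(x,y)$ is a centered real Gaussian of variance at least $\|H^{-1}e_1\|^2/N$. If $\|H^{-1}e_1\|\ge t\sqrt N$, its density is thus at most $1/(\sqrt{2\pi}\,t)$, and so $|Z(x,y)|\ge t/2$ with conditional probability at least $1/2$. By \eqref{eq:Z},
\[
\PP\left\{\|H^{-1}e_1\|\ge t\sqrt N\right\}\le2\,\PP\{|Z(x,y)|\ge t/2\}\le\frac{32}{t}.\qedhere
\]
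\end{proof}

\section{Bound on the density of states}\label{sec:dos}

By monotone convergence, it suffices to treat bounded intervals, here and in Section~\ref{sec:minami}. Let $\lambda_j$ be the eigenvalues of $H$ and $\psi_j$ the corresponding unit eigenvectors. We first count each eigenvalue with a weight, setting
\[
S_\vp(I):=\sum_{j:\,\lambda_j\in I}|\psi_j^*\vp|.
\]

\begin{lemma}\label{l:weighted}
For every non-zero $\vp\in\K^N$ and every bounded interval $I$,
\[
\E\left[S_\vp(I)\mid H_\vp\right]\le16\sqrt N\,\|\vp\|\,|I|.
\]
\end{lemma}

\begin{proof}
We have $\|(H-\cE)^{-1}\vp\|\ge|\psi_j^*\vp|/|\lambda_j-\cE|$ for each $j$ and each real $\cE$ outside the spectrum. The norm is therefore at least $n$ almost everywhere on the interval of length $2|\psi_j^*\vp|/n$ centered at $\lambda_j$. Almost surely, for all large $n$, the intervals with $\lambda_j\in I$ are disjoint and contained in $I$. Consequently,
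\[
2S_\vp(I)\le\liminf_{n\to\infty}\ n\int_I\mathbf 1\left\{\|(H-\cE)^{-1}\vp\|\ge n\right\}d\cE.
\]
By \eqref{eq:cond} with $A-\cE$ in place of $A$, the conditional expectation of the indicator given $H_\vp$ is at most $32\sqrt N\|\vp\|/n$. The claim follows from Fatou's lemma and Fubini's theorem.
\end{proof}

To remove the weights, let $g$ be a standard Gaussian vector in $\K^N$, independent of $H$. Given $H$, each $\psi_j^*g$ is a standard Gaussian variable. Its mean absolute value is $\sqrt{2/\pi}$ in the real case and $\sqrt\pi/2$ in the complex case, and both numbers exceed $16/21$. Hence
\begin{equation}\label{eq:unweight}
\cN(I)\le\tfrac{21}{16}\,\E\left[S_g(I)\mid H\right].
\end{equation}
Take expectations and apply Lemma~\ref{l:weighted} with $g$ fixed. As $\E\|g\|\le\sqrt N$, we obtain
\[
\E\,\cN(I)\le21\sqrt N\,|I|\ \E\|g\|\le21\,N|I|,
\]
which is \eqref{eq:dos}.\qed

\section{Frobenius norm bound}\label{sec:frob}

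Let $f(\lambda)=\min\{1,(tN\lambda)^{-2}\}$. Since $\|H^{-1}\|_{\F}^2=\sum_j\lambda_j^{-2}$, the inequality $\|H^{-1}\|_{\F}\ge tN$ forces $\sum_jf(\lambda_j)\ge1$. By \eqref{eq:dos}, the measure $\E\,\cN(\cdot)$ has density at most $21N$, so Markov's inequality gives
\[
\PP\left\{\|H^{-1}\|_{\F}\ge tN\right\}\le\E\sum_jf(\lambda_j)\le21N\int_\R f(\lambda)\,d\lambda=21N\cdot\frac4{tN}=\frac{84}t.
\]
Together with $\|\cdot\|_{\op}\le\|\cdot\|_{\F}$, this proves \eqref{eq:frob}.\qed

\section{Minami-type bound}\label{sec:minami}

We prove \eqref{eq:minami} by induction on $k$, for all $N\ge k$ and all $A$ simultaneously. For $k=1$ it reduces to \eqref{eq:dos}. For $k\ge2$ and a fixed $\vp\ne0$, put
\[
M=\prod_{j=2}^k\big(\cN(I_j;H)-j+1\big)_+,\qquad M_\vp=\prod_{j=2}^k\big(\cN(I_j;H_\vp)-j+2\big)_+.
\]
By Cauchy's interlacing theorem, $H_\vp$ has an eigenvalue between any two consecutive eigenvalues of $H$. Thus $\cN(I_j;H)-1\le\cN(I_j;H_\vp)$, and so $M\le M_\vp$. In an orthonormal basis of $\vp^\perp$, the matrix $\sqrt{N/(N-1)}\,H_\vp$ is of the form \eqref{eq:model} in dimension $N-1$. The induction hypothesis, applied to the correspondingly dilated intervals, gives
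\[
\E M_\vp\le\prod_{j=2}^k\big(21\sqrt{N(N-1)}\,|I_j|\big)\le\prod_{j=2}^k\big(21\,N|I_j|\big).
\]
Since $M_\vp$ is a function of $H_\vp$, Lemma~\ref{l:weighted} yields
\[
\E\left[S_\vp(I_1)\,M\right]\le\E\left[S_\vp(I_1)\,M_\vp\right]\le16\sqrt N\,\|\vp\|\,|I_1|\prod_{j=2}^k\big(21\,N|I_j|\big).
\]
Now substitute $\vp=g$ and average. As $M$ is a function of $H$, \eqref{eq:unweight} shows that
\[
\E\left[\cN(I_1)\,M\right]\le\tfrac{21}{16}\,\E\left[S_g(I_1)\,M\right]\le\prod_{j=1}^k\big(21\,N|I_j|\big),
\]
which completes the induction. Finally, if all the $I_j$ equal $I$, the product on the left of \eqref{eq:minami} is at least $k!$ on the event $\{\cN(I)\ge k\}$. This gives \eqref{eq:minami2}.\qed

\section{Ratio of trigonometric polynomials}\label{sec:trig}

\begin{proof}[Proof of Lemma~\ref{l:trig}]
We may assume that $s>8$. The function $e^{2i\theta}p(\theta)$ is a non-zero polynomial in $e^{i\theta}$ of some degree $m\le4$. If $z_1,\dots,z_m$ are its roots, then
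\[
|p(\theta)|=c\prod_{j=1}^m|e^{i\theta}-z_j|,\qquad c>0.
\]
Each factor is a $1$-Lipschitz function of $\theta$, and $p$ is real. Hence, away from the zeros of $p$,
\[
\left|\frac{p'(\theta)}{p(\theta)}\right|=\left|\frac{d}{d\theta}\log|p(\theta)|\right|\le\sum_{j=1}^m\frac1{|e^{i\theta}-z_j|}.
\]
If the sum is at least $s$, then $e^{i\theta}$ lies within distance $r=4/s<1$ of some $z_j$. A disc of radius $r$ meets the unit circle, if at all, in a minor arc with chord at most $2r$, and hence of length at most $\pi r$. The probability in question is therefore at most $4\cdot\pi r/(2\pi)=8/s$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:minami}.

\section{Discussion}

\noindent{\bf The gain over diagonal disorder.}
For a unit vector $\vp$, the usual spectral averaging over the single variable $\vp^*V\vp$ bounds the mean of $\sum_{\lambda_j\in I}|\psi_j^*\vp|^2$ by a multiple of $\sqrt N|I|$. Lemma~\ref{l:weighted} gives the same bound with the squares removed. For a random unit vector the overlaps are of order $N^{-1/2}$, and this accounts for the improvement from $N^{3/2}|I|$ to $N|I|$. We have not tried to optimize the numerical constants.

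\medskip
\noindent{\bf Quadratic forms.}
The technical lemma of \cite{APSSS} was not used above, but it is itself an instance of Kane's principle. Let $q$ be a non-zero real polynomial of degree at most two, and $x$ a standard real Gaussian vector. The argument of Section~\ref{sec:vec}, with $p(\theta)=q(x_\theta)$ and $Z(x,y)=y^t\nabla q(x)/q(x)$, gives
\[
\PP\{\|\nabla q(x)\|\ge s\,|q(x)|\}\le\frac{32}s,\qquad s>0.
\]
For $q(x)=(x+b)^tQ(x+b)-a$ with $Q\neq0$ symmetric, we have $\nabla q(x)=2Q(x+b)$, and we recover \cite[Lemma~2.1]{APSSS} with the constant $16$.

\medskip
\noindent{\bf Other distributions.}
It is asked in \cite{APSSS} whether Theorem~\ref{thm:main} extends to Wigner matrices whose entries have suitably bounded densities. The present proof does not answer this, since it relies on the rotation invariance of the Gaussian law, both in the choice $\vp=e_1$ and in \eqref{eq:Z}.

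\end{document}
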